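\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\D}{\mathcal D}
\newcommand{\hk}{\mathsf p}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\nlr}{\nleftrightarrow}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Random interlacements with quenched noise of any strength:\\ sharp phase transition and percolation in slabs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
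R\'ath and Sapozhnikov showed that Bernoulli percolation on the random interlacement at level $u$ in $\Z^d$, $d\ge3$, has an infinite cluster in a thick slab if its parameter $p$ is close enough to $1$. We remove the restriction on $p$. For every $p$, and every $u$ above the critical level $u_c(p)$ of the whole lattice, there is an infinite cluster in a slab and there is a transient cluster. For every $u<u_c(p)$, connection probabilities decay at least stretched exponentially. The corresponding statements hold whenever occupied and vacant vertices (or edges) are opened independently with two different probabilities. This includes the vacant set with noise of any strength $\varepsilon<1/2$. The critical level depends continuously on the two probabilities. The main tool is a two-sided comparison between random interlacements and Poisson soups of walks of length $L$, valid in boxes of size $\exp(L^c)$.
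\end{abstract}

\section{Introduction}

The random interlacement $\I^u$, introduced by Sznitman \cite{Sz10}, is the trace of a Poisson cloud of doubly infinite random walk trajectories on $\Z^d$, $d\geq 3$. The level $u>0$ is the intensity of the cloud. Correlations in $\I^u$ decay like $|x-y|^{2-d}$, and its law does not have finite energy.

R\'ath and Sapozhnikov \cite{RS} studied the effect of independent noise on this model. Their main theorem says that for each $u>0$ there is some $p<1$ for which Bernoulli site or bond percolation on $\I^u$ has an infinite cluster in a thick slab. They also found a transient cluster, and showed that the vacant set $\mathcal V^u=\Z^d\setminus\I^u$ keeps a non-trivial critical level $u_*(\varepsilon)$ under a small noise $\varepsilon$. These results are perturbative: the noise must be so weak that it misses most blocks of a renormalization scheme. For Bernoulli percolation on $\Z^d$ itself, Grimmett and Marstrand \cite{GM} proved percolation in slabs in the entire supercritical phase.

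Since \cite{RS}, the vacant set without noise has been understood at all non-critical levels. Following the work \cite{DGRS} on the Gaussian free field, Duminil-Copin, Goswami, Rodriguez, Severo and Teixeira \cite{D1,D2,D3} proved that its phase transition at $u_*$ is sharp. Goswami, Rodriguez and Shulzhenko \cite{GRS} then proved local uniqueness without sprinkling. Combined with \cite[Theorem~5]{RS}, these results give $u_*(\varepsilon)\to u_*$ as $\varepsilon\to0$, as conjectured in \cite{RS}. See also \cite{CPZ} for finitary interlacements and \cite{DERST} for Bernoulli percolation on transitive graphs. As far as we know, sharpness has not been established for percolation on the interlacement, or for the vacant set with a noise of fixed strength.

In this paper we prove sharpness and percolation in slabs for all these models, by one argument.

\subsection{The model}

Let $\X$ be either the vertex set of $\Z^d$ (the site case) or its edge set (the bond case). We call the elements of $\X$ \emph{cells}. Two edges are adjacent if they share a vertex. For a nearest-neighbor walk $w$, let $[w]\subset\X$ be the set of cells that it visits. Let $P_x$ be the law of simple random walk $X$ started at $x$.

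We regard $\I^u$ as a subset of $\X$. Inside a finite box $K$, it is distributed as the union of the sets $[w]$ over a Poisson process of walks with intensity
\begin{equation}\label{eq:RI}
u\sum_{x\in K\cap\Z^d}P_x[X(t)\notin K\text{ for all }t\ge1]\,P_x .
\end{equation}
The union of independent copies of $\I^u$ and $\I^{u'}$ has the law of $\I^{u+u'}$.

Fix $a,b\in[0,1]$ with $a\ne b$, and let $(U_e)_{e\in\X}$ be independent and uniform on $[0,1]$. Given $J\subset\X$, a cell $e$ is \emph{open} if either $e\in J$ and $U_e\le a$, or $e\notin J$ and $U_e\le b$. We write $\bP_J$ for the resulting product measure, and $\PP_u$ for its average over $J=\I^u$. Examples are:
\begin{itemize}
\item $(a,b)=(p,0)$: Bernoulli site or bond percolation on the interlacement;
\item $(a,b)=(0,p)$: Bernoulli percolation on the vacant set;
\item $(a,b)=(1-\varepsilon,\varepsilon)$ and $(\varepsilon,1-\varepsilon)$: the noisy sets $\I^{u,\varepsilon}$ and $\mathcal V^{u,\varepsilon}$ of \cite{RS}.
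\end{itemize}

Let $\sigma$ be the sign of $a-b$, and write $u\prec u'$ if $\sigma(u'-u)>0$. In that case $\PP_{u'}$ stochastically dominates $\PP_u$. So there is a critical level $u_c=u_c(a,b)\in[0,\infty]$ such that an infinite open cluster exists with positive probability if $u\succ u_c$, and with probability zero if $u\prec u_c$.

\section{Main results}

\begin{theorem}\label{thm:main}
Let $d\ge3$, $a\neq b$ and $u\in(0,\infty)$. The following holds in both the site and the bond case.
\begin{enumerate}
\item[(i)] If $u\succ u_c(a,b)$, there is $R<\infty$ such that $\PP_u$-almost surely the slab $\Z^2\times[0,R)^{d-2}$ contains an infinite open path. Moreover, almost surely some open cluster in $\Z^d$ is transient.
\item[(ii)] If $u\prec u_c(a,b)$, there are $c>0$ and $C<\infty$ such that a given cell is connected to distance $N$ with probability at most $Ce^{-N^c}$, for all $N$.
\end{enumerate}
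\end{theorem}

For $(a,b)=(p,0)$, part (i) extends the slab and transience results of \cite{RS} to all $p$ and all $u>u_c(p,0)$. For $(a,b)=(0,1)$ in the site case, we obtain a shorter proof of the equality $u_*=u_{**}$ of \cite{D1}. We do not reprove the local uniqueness results of \cite{D1,GRS}.

One can also fix $u$ and vary $p$. Let $p_c(u)$ be the critical parameter of Bernoulli percolation on $\I^u$. Let $p_{\rm slab}(u)$ be the infimum of the $p$ for which it percolates in some slab. The main theorem of \cite{RS} is the inequality $p_{\rm slab}(u)<1$.

\begin{corollary}\label{cor:p}
For every $u>0$ we have $p_c(u)\le p_{\rm slab}(u)\le\lim_{u'\uparrow u}p_c(u')$. In particular, $p_{\rm slab}(u)=p_c(u)$ for all $u$ outside an at most countable set.
\end{corollary}

Our second theorem says that the critical level is stable under any small change of the noise.

\begin{theorem}\label{thm:cont}
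The map $u_c:\{(a,b)\in[0,1]^2:a\ne b\}\to[0,\infty]$ is continuous. In particular, $u_*(\varepsilon)$ is continuous on all of $[0,1/2)$.
\end{theorem}

The proofs rest on a comparison with walks of finite length. Let $\mu_k=\sum_xP_x[(X(0),\dots,X(k))\in\cdot\,]$, and let $\J^{v,L}$ be the union of the sets $[w]$ over a Poisson process with intensity $(v/L)\mu_L$. Set $\I^u=\emptyset$ for $u\le0$. Throughout the paper, $\kappa=1/50$.

\begin{theorem}\label{thm:comp}
For every $M$ there is $C=C(d,M)$ with the following property. Let $0\le v\le M$, $L\ge C$, $n\ge1$ and $\delta=CL^{-\kappa}$. Let $F$ be an increasing function of $J\subset\X$, with values in $[0,1]$, that depends only on the cells in $[-n,n]^d$. Then
\[
EF(\I^{v-\delta})-n^de^{-L^\kappa}\le EF(\J^{v,L})\le EF(\I^{v+\delta})+n^de^{-L^\kappa}.
\]
\end{theorem}

The closest results are in \cite{D3}, for lazy walks and more general intensities. There, short walks are embedded in long ones by leaving gaps, and we use the same idea for the upper bound. The opposite inclusion is proved in \cite{D3} only outside a set of obstacles, and \cite[Section~1.2]{D3} asks how small that set can be. The lower bound in Theorem~\ref{thm:comp} needs no obstacles. We obtain it by joining short walks at points where they intersect.

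\begin{remark}
We prove nothing at $u=u_c$. One expects that there is no infinite cluster there, as has recently been shown for Bernoulli percolation on $\Z^d$ through the Kozma--Nitzan inequality (see \cite{KN,Gou}). This would remove the exceptional set in Corollary~\ref{cor:p}, and so would the continuity of $p_c(\cdot)$. We have not been able to prove either statement.
\end{remark}

The plan of the proof of Theorem~\ref{thm:main} comes from \cite{DGRS,D1}. One first shows that connection and disconnection cannot both be reasonably likely on a whole interval of levels. If they were, an interpolation in the spirit of \cite{AG} would carry this property to a model with finite range of dependence, where it is impossible. One then merges large clusters by the sprinkling method of Benjamini and Tassion \cite{BT}. In \cite{DGRS,D1,D2} both steps require multiscale constructions of paths. Here we instead condition on the walks and build all paths in the product measure $\bP_J$.

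Section~\ref{sec:not} collects notation and standard tools. Theorem~\ref{thm:comp} is proved in Section~\ref{sec:comp}. In Section~\ref{sec:cost} we bound the cost of connections under $\bP_J$, and in Section~\ref{sec:disc} we carry out the interpolation. Clusters are merged in Section~\ref{sec:seed}. Section~\ref{sec:ren} contains the renormalization, and Section~\ref{sec:proofs} completes the proofs.

\section{Notation and known results}\label{sec:not}

\subsection{Notation}

We identify an edge with its midpoint and write $|\cdot|$ for the $\ell^\infty$-norm. Adjacent cells are then at distance at most $1$. For $z\in\Z^d$ and an integer $r$, let $B(z,r)$ be the set of cells within distance $r$ of $z$. Let $\partial B(z,r)=B(z,r)\setminus B(z,r-1)$ and $B(r)=B(0,r)$. We write $S\lr T$ if some path of open cells meets both $S$ and $T$. A function or event is \emph{local} if it depends on finitely many cells. For an event $A$ and $\Lambda\subset\X$, let $A^\Lambda$ (respectively $A_\Lambda$) be the event that $A$ occurs after all cells of $\Lambda$ are opened (respectively closed). A cell $e$ is \emph{pivotal} for an increasing event $A$ if $A^{\{e\}}\setminus A_{\{e\}}$ occurs.

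A \emph{soup} is a Poisson process of walks whose intensity is a finite sum $\nu=\sum_k(v_k/k)\mu_k$. Its \emph{level} is $\sum_kv_k$, and $\J$ denotes the set of cells that it visits. For an increasing local function $F$ of $J$, put $D_wF(J)=F(J\cup[w])-F(J)$ and
\begin{gather*}
\Delta_k=\frac1k\int E[D_wF(\J)]\,\mu_k(dw),\qquad \D=\sum_kv_k\Delta_k=\int E[D_wF(\J)]\,\nu(dw),\\
Q(r)=\sum_{z\in\Z^d}E\big[F(\J\cup B(z,r))-F(\J\setminus B(z,r))\big].
\end{gather*}
Note that $k\Delta_k$ is non-decreasing in $k$.

All levels are at most some fixed $M$, and from Section~\ref{sec:noise} on they are at least $1/M$. Constants $c,C$, and the meaning of ``large'', may depend on $d,M,a,b$ and on parameters fixed in the statement being proved.

\subsection{Standard tools}\label{sec:tools}

\emph{Poisson processes} (see \cite{LP}). We have $\partial EF(\J)/\partial v_k=\Delta_k$. For a Poisson process $\xi$ with intensity $\nu$, the Mecke formula states that $E\sum_{w\in\xi}f(w,\xi)=\int Ef(w,\xi+\delta_w)\,\nu(dw)$. The state of a cell is monotone in the walks and in the $U_e$. Hence the Harris--FKG inequality holds for increasing events of the open cells, also after conditioning on some of these independent variables.

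\emph{Random walk.} The transition probabilities satisfy $\hk_t(x,y)\le Ct^{-3/2}$. If $f\geq0$ and $S=\sum_{i<t}f(X(i))$ satisfies $\sup_xE_xS\le h$, then $E_xS^k\le k!\,h^k$. This is Khasminskii's lemma, proved by ordering the $k$ times and using the Markov property.

\emph{Decision trees.} Let $f$ be a $\{0,1\}$-valued function of independent variables $Y_z$. Suppose that an algorithm determines $f$ and queries $Y_z$ with probability $\delta_z$. Then, by \cite{OSSS},
\begin{equation}\label{eq:osss}
\operatorname{Var}f\le\sum_z\delta_z\,P[\text{resampling $Y_z$ changes $f$}].
\end{equation}
We use this with \cite[Lemma~3.1]{DRT}. Let $\theta_n:[0,\zeta_0]\to[0,1]$ be a convergent sequence of increasing differentiable functions with $\theta_n'\ge cn\theta_n/\sum_{k<n}\theta_k$. That lemma gives $\zeta_1\in[0,\zeta_0]$ such that $\theta_n(\zeta)$ decays exponentially for $\zeta<\zeta_1$ and has a positive limit for $\zeta>\zeta_1$.

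\emph{Holes.} Two vertices of $\Z^d$ are $*$-adjacent if they are at distance $1$. Consider a set of vertices all of whose $*$-components are finite. Fill each component by adding the finite connected components of its complement. Assume that each vertex lies in finitely many filled components, and call the maximal ones \emph{holes}. The \emph{rim} of a hole is the set of vertices outside it that are $*$-adjacent to it. A rim meets no hole, and it is connected by nearest-neighbor steps \cite{Tim}. So a nearest-neighbor path whose ends lie outside the holes can be diverted along rims to avoid all holes.

\section{Comparison with walks of finite length}\label{sec:comp}

\subsection{Doubling the length}

For a large integer $\ell$, let
\[
t=\lfloor\ell^{9/10}\rfloor,\qquad\ell^+=2\ell+t,\qquad\ell^-=2\ell-2t,\qquad\eta=\ell^{-\kappa}.
\]
The next lemma says that one long walk has about the same effect as two short ones.

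\begin{lemma}\label{l:double}
For $\ell\ge C(d)$, every soup with $v_\ell\ge\eta$ and every increasing local $F$,
\[
(1+\eta)\Delta_{\ell^+}\ge\Delta_\ell-e^{-2\ell^\kappa}Q(2\ell),\qquad
(1-\eta)\Delta_{\ell^-}\le\Delta_\ell+e^{-2\ell^\kappa}Q(2\ell).
\]
\end{lemma}

\begin{proof}
For walks $w,w'$ of length $\ell$, define
\[
g^+(w,w')=\hk_t(w'(\ell),w(0)),\qquad g^-(w,w')=t^{-2}\sum_{0\le i,j<t}\mathbf 1\{w(i)=w'(j)\}.
\]
Each kernel has $\mu_\ell$-integral $1$ in either variable. Let
\[
I^\pm=\iint g^\pm(w,w')\,E\big[F(\J\cup[w]\cup[w'])-F(\J)\big]\,\mu_\ell(dw)\mu_\ell(dw').
\]
Under $\mu_{\ell^+}$, the first $\ell$ steps $w'$ and the last $\ell$ steps $w$ have joint distribution $g^+\mu_\ell\otimes\mu_\ell$. Hence $\ell^+\Delta_{\ell^+}\ge I^+$.

Next fix $i,j<t$ and restrict $\mu_\ell\otimes\mu_\ell$ to $\{w(i)=w'(j)\}$. The common point is distributed according to counting measure. The next $\ell-t$ steps of $w$ and of $w'$ are independent walks from this point. Reversing one of them and appending the other gives a walk with distribution $\mu_{\ell^-}$, whose cells lie in $[w]\cup[w']$. Averaging over $i,j$ gives $\ell^-\Delta_{\ell^-}\le I^-$.

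Let $m=v_\ell/\ell$ and $Z_w=m^{-1}\sum_{w'}g^\pm(w,w')$, where the sum is over the walks of length $\ell$ in the soup. Then $EZ_w=1$. Adding first $w'$ and then $w$, and using the Mecke formula, we get
\begin{equation}\label{eq:I}
I^\pm=\ell\Delta_\ell+\int E[Z_w\,D_wF(\J)]\,\mu_\ell(dw).
\end{equation}

We show that $Z_w$ is concentrated. Put $h=\ell^{-13/10}$, and call $w$ \emph{typical} if
\[
\int g^\pm(w,w')^k\,\mu_\ell(dw')\le k!\,h^{k-1}\qquad\text{for all }k\ge1.
\]
For the sign $+$, every $w$ is typical, because $g^+\le Ct^{-3/2}\le h$. For the sign $-$, write $t^2g^-(w,w')=\sum_{j<t}f(w'(j))$ with $f(y)=\#\{i<t:w(i)=y\}$. Let
\[
\Gamma(w)=\max_{|y-w(0)|\le t}\ \sum_{i<t}\sum_{j\ge0}\hk_j(y,w(i)).
\]
Expand the $k$-th power and order the times. The first time contributes $t\sum_yf(y)=t^2$, and each later one at most $\Gamma(w)$. So $w$ is typical if $\Gamma(w)\le ht^2$, and $ht^2\ge\ell^{1/2}/2$. For fixed $y$, the double sum has mean at most $C\sqrt t\le C\ell^{9/20}$, whatever the starting point of $w$. By Khasminskii's lemma and a union bound over $y$, a walk with law $P_z$ is typical with probability at least $1-Ct^d\exp(-c\ell^{1/20})$.

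Let $w$ be typical and $\lambda=\pm\ell^{1/10}$. Since $h/m\le\ell^{-0.28}$,
\[
\log Ee^{\lambda(Z_w-1)}\le m\sum_{k\ge2}|\lambda/m|^kh^{k-1}\le2\lambda^2h/m\le1 .
\]
Hence $E(|Z_w-1|-\eta)_+\le2e\exp(-\ell^{0.08})$. For other $w$ this expectation is at most $2$. Therefore, for every $z$,
\begin{equation}\label{eq:Z}
\int E(|Z_w-1|-\eta)_+\,P_z(dw)\le e^{-2\ell^\kappa}.
\end{equation}

Let $w(0)=z$ and $B=B(z,2\ell)$. Then $D_wF(\J)\le F(\J\cup B)-F(\J\setminus B)$. The right side does not depend on the walks contained in $B$, whereas $Z_w$ depends only on them. So the two are independent, and \eqref{eq:I} and \eqref{eq:Z} give
\[
|I^\pm-2\ell\Delta_\ell|\le\eta\,\ell\Delta_\ell+e^{-2\ell^\kappa}Q(2\ell).
\]
The lemma follows, since $t/\ell=o(\eta)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:comp}}

Fix a sign $\pm$. We turn $\J^{v,\ell}$ into a soup of walks of length $\ell^\pm$ in two steps.
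\begin{enumerate}
\item[(S1)] If $v>\eta$, let $\tau$ increase from $0$ to $v-\eta$, with $v_\ell=v-\tau$ and $v_{\ell^\pm}=(1\pm2\eta)\tau$.
\item[(S2)] The remaining walks of length $\ell$ have level at most $\eta$. For the sign $+$, prolong them by independent steps to length $\ell^+$. For the sign $-$, delete them.
\end{enumerate}
Step (S2) does not decrease $\pm EF(\J)$. During (S1), Lemma~\ref{l:double} gives
\begin{equation}\label{eq:der}
\pm\frac{d}{d\tau}EF(\J)=\pm\big((1\pm2\eta)\Delta_{\ell^\pm}-\Delta_\ell\big)\ge\eta\Delta_{\ell^\pm}-e^{-2\ell^\kappa}Q(2\ell).
\end{equation}
The two steps change the level by at most $(2v+3)\eta$.

Repeat them with $\ell_0=L$ and $\ell_{j+1}=\ell_j^\pm\in[3\ell_j/2,3\ell_j]$. The levels stay within $CL^{-\kappa}$ of $v$ and converge to some $v_\infty$. For $F$ as in the theorem, $Q(2\ell)\le C(n+\ell)^d$. So the total decrease of $\pm EF(\J)$ is at most
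\[
\sum_jC(n+\ell_j)^de^{-2\ell_j^\kappa}\le n^de^{-L^\kappa}.
\]

It remains to identify the limit. Observe the walks of $\J^{v,\ell}$ from their first entrance into a box $K$. By time reversal, they form a Poisson process with intensity
\[
\frac v\ell\sum_{i=0}^\ell\ \sum_{x\in K\cap\Z^d}P_x[X(1),\dots,X(i)\notin K]\;P_x[(X(0),\dots,X(\ell-i))\in\cdot\,].
\]
By \eqref{eq:RI} and transience, the traces of our soups on $K$ converge in law to that of $\I^{v_\infty}$. The two signs give the two inequalities. \qed

\subsection{Changing the noise}\label{sec:noise}

\begin{definition}
An \emph{$\ell$-model} $P$ is the percolation model built on a soup with at most two lengths, both in $[\ell,3\ell]$, using opening probabilities $a',b'$ within $2\ell^{-2}$ of $a,b$. It is \emph{elliptic} if $a',b'\in[\ell^{-3},1-\ell^{-3}]$. The \emph{standard} parameters are $a_\ell=\ell^{-2}+(1-2\ell^{-2})a$ and $b_\ell=\ell^{-2}+(1-2\ell^{-2})b$.
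\end{definition}

In an $\ell$-model, $\bP_J$ refers to the parameters $a',b'$. To \emph{sprinkle} with density $\zeta$ means to open, in addition, each cell independently with probability $\zeta$. An $\ell$-model with standard parameters, sprinkled with density at most $\ell^{-2}/2$, is an elliptic $\ell$-model.

For an increasing local event $A$, we always take $F(J)=\sigma\bP_J[A]$, which is increasing in $J$. We write $q=\sum_eP[e\text{ is pivotal for }A]$.

\begin{lemma}\label{l:q}
For large $\ell$, in every $\ell$-model, $q\le C\ell\,\D$.
\end{lemma}

\begin{proof}
Fix $e$, and let $\nu_e$ be the restriction of $\nu$ to walks that visit $e$. Its mass $\lambda$ lies in $[c,C]$, since a walk of length $k$ visits between $ck$ and $k+1$ cells on average. Let $J_0$ be the trace of the walks avoiding $e$. Obtain $J_1,J_2,\dots$ by successively adding independent walks with law $\nu_e/\lambda$. Then we may take $\J=J_N$, where $N$ is an independent Poisson variable of mean $\lambda$. Since $P[N\ge k]\le e^\lambda P[N=k]$,
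\begin{align*}
|a'-b'|\,P[e\text{ is pivotal}]&=E[F(\J\cup\{e\})-F(\J\setminus\{e\})]\le E[F(J_{N+1})-F(J_0)]\\
&=\sum_{k\ge0}P[N\ge k]\,E[F(J_{k+1})-F(J_k)]\le\frac{e^\lambda}\lambda\int E[D_wF(\J)]\,\nu_e(dw).
\end{align*}
Now sum over $e$. Each walk visits at most $3\ell+1$ cells, and $|a'-b'|\ge|a-b|/2$.
\end{proof}

This allows a third kind of step.
\begin{enumerate}
\item[(S3)] As $\tau$ goes from $0$ to $1$, move $(a',b')$ linearly to any other pair allowed in an $\ell$-model, and multiply the intensity of the soup by $e^{\pm C_1\tau/\ell}$.
\end{enumerate}
By Russo's formula and Lemma~\ref{l:q}, $\pm\frac d{d\tau}EF\ge C_1\D/\ell-4\ell^{-2}q\ge0$ for a suitable constant $C_1$. Use (S3) to reach the parameters $(a,b)$. Then apply Theorem~\ref{thm:comp} to each of the two lengths in turn, conditionally on the rest of the configuration. This proves the following.

\begin{corollary}\label{cor:comp}
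Let $\ell$ be large, $P$ an $\ell$-model of level $v$, and $\delta=C\ell^{-\kappa}$. For every increasing event $A$ that depends only on $B(n)$,
\[
\PP_{v-\sigma\delta}[A]-2n^de^{-\ell^\kappa}\le P[A]\le\PP_{v+\sigma\delta}[A]+2n^de^{-\ell^\kappa}.
\]
\end{corollary}

\section{The cost of connections}\label{sec:cost}

Corollary~\ref{cor:comp} gives no information when $n\to\infty$ with $\ell$ fixed. To get such information, we will bound $Q(2\ell)$ in \eqref{eq:der} in terms of $\D$. Let $\alpha=\kappa^2/32$ and $R_r=\lceil\exp(r^\alpha)\rceil$. As in \cite{DGRS,D1}, we use lower bounds on connection and on disconnection:
\begin{align*}
(\mathrm C_u):&\quad\liminf_{n\to\infty}\PP_u[B(n)\lr\partial B(2n)]>0,\\
(\mathrm D_u):&\quad\PP_u[B(r)\nlr\partial B(R_r)]\ge R_r^{-2d}\quad\text{for all large }r.
\end{align*}
By a union bound, $(\mathrm C_u)$ implies
\begin{equation}\label{eq:arm}
\PP_u[B(1)\lr\partial B(n)]\ge cn^{-d},\qquad n\ge1.
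\end{equation}

\subsection{Connections given the walks}

We need a Poisson version of the Hamming distance argument of Grimmett and Piza \cite{GP}.

\begin{lemma}\label{l:conc}
Let $\mathsf P_\lambda$ be the law of a Poisson process with intensity $\lambda\nu$ on a finite set. Let $H$ be a bounded function that increases by an amount in $[0,1]$ when a point is added. For $0<\lambda<\lambda'$, $x\in\mathbb R$ and $k>0$,
\[
\mathsf P_\lambda[H\ge x]\;\mathsf P_{\lambda'}[H\le x-k]\le(\lambda/\lambda')^k.
\]
\end{lemma}

\begin{proof}
We may assume that $A=\{H\ge x\}$ and $A'=\{H\le x-k\}$ are non-empty. Let $N$ be the number of points. Since $N-H$ is increasing, the FKG inequality gives
\[
\lambda\frac d{d\lambda}\log\mathsf P_\lambda[A]=E[N\mid A]-EN\ge E[H\mid A]-EH\ge x-EH.
\]
In the same way, $\lambda\frac d{d\lambda}\log\mathsf P_\lambda[A']\le x-k-EH$. Subtract and integrate from $\lambda$ to $\lambda'$.
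\end{proof}

The \emph{cost} of a box $\Lambda$ is the following function of the soup:
\[
W(\Lambda)=\max_{x,y\in\Lambda}\big(-\log\bP_\J[x\lr y\text{ in }\Lambda]\big).
\]
In an elliptic $\ell$-model we always have $W(B(R))\le CR\log\ell$.

\begin{lemma}\label{l:cost}
Assume $(\mathrm C_{u_0})$. Fix $u_0'\succ u_0$ and $\gamma\in(0,1)$, and let $\beta=\gamma\kappa/8$. For large $\ell$, every elliptic $\ell$-model of level $v\succeq u_0'$ satisfies
\begin{enumerate}
\item[(a)] $P[W(B(R))>\ell^\gamma]\le\exp(-\ell^\beta)$ for $1\le R\le\exp(\ell^\beta)$;
\item[(b)] $P[W(B(R))>R\ell^{-2}]\le1/2$ for $R\ge\ell^{14}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $2\le m\le R$, let $A_m=\{B(1)\lr B(2me_1,1)\text{ in }B(3m)\}$, where $e_1$ is the first unit vector. By \eqref{eq:arm} and symmetry, some cell $y$ with first coordinate $m$ or $m-\frac12$ satisfies $\PP_{u_0}[B(1)\lr y\text{ in }B(m)]\ge cm^{-2d}$. Its reflection in the hyperplane $\{x_1=m\}$ is equal or adjacent to $y$. So FKG gives $\PP_{u_0}[A_m]\ge cm^{-4d}$. (Compare \cite[Lemma~2.2]{D2}.)

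We now pass to much shorter walks, keeping the parameters $a',b'$ of the given model. Let $s=\lfloor\ell^{\gamma/4}\rfloor$, so that $s^\kappa\ge\ell^{2\beta}/2$. Let $h(J)=\log\bP_J[A_m]$, and fix levels $u_0\prec u'\prec u''\prec u_0'$. By Corollary~\ref{cor:comp} for $s$-models, $E\exp h(\J^{u',s})\ge2\exp(-5d\ell^\beta)$. Consequently
\[
P[h(\J^{u',s})\ge-5d\ell^\beta]\ge\exp(-5d\ell^\beta).
\]
Adding a walk of length $s$ changes the opening probabilities of at most $s+1$ cells. By ellipticity, it increases $\sigma h$ by an amount between $0$ and $K=3(s+1)\log\ell$. Apply Lemma~\ref{l:conc} to $H=\sigma h/K$ with $k=s$. Since $5d\ell^\beta+Ks\le s^3$, we get, for either value of $\sigma$,
\[
P[h(\J^{u'',s})\le-s^3]\le\exp(5d\ell^\beta-cs)\le e^{-s^\kappa}.
\]
The event $\{h\le-s^3\}$ is monotone in $J$. Theorem~\ref{thm:comp} transfers the bound first to the interlacement at a level between $u''$ and $u_0'$, and then to the given soup. Thus $P[h(\J)\le-s^3]\le CR^de^{-s^\kappa}$. By a union bound, with probability at least $1-\exp(-\ell^\beta)$,
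\begin{equation}\label{eq:moves}
\bP_\J[B(z,1)\lr B(z\pm2me_i,1)\text{ in }B(z,3m)]\ge e^{-s^3}
\end{equation}
for all directions $\pm e_i$ and all $z$ and $m\ge2$ with $B(z,3m)\subset B(R)$.

It remains to chain these connections. We may assume $R\ge40$. Start from $z$ with $\rho=R-|z|\ge20$. Move each coordinate $z_i$ in turn towards $0$ by $2m$, where $m=\min(\lfloor\rho/3\rfloor,\lfloor|z_i|/2\rfloor)$, skipping the move if $m<2$. Every move is covered by \eqref{eq:moves}. After this round, either $|z|\le3$ or $R-|z|\ge3\rho/2$. So $C\log R$ moves bring $z$ within distance $3$ of the origin. Every cell of $B(R)$ is within bounded distance of a possible starting point. We open a bounded number of cells at both ends and at each junction. The Harris inequality then gives $W(B(R))\le C(s^3+\log\ell)\log R\le\ell^\gamma$.

(b) Cover $B(R)$ by boxes $B(z,\ell^4)\subset B(R)$ whose centers form a product grid with spacings in $[\ell^4/2,\ell^4]$. By the Harris inequality, $W(B(R))$ is at most $d$ times the largest total cost of a row of these boxes parallel to an axis. A row has at most $CR\ell^{-4}$ boxes. Call a box expensive if its cost exceeds $\ell$. A row with fewer than $k=\lceil R\ell^{-7}\rceil$ expensive boxes has total cost at most $CR\ell^{-3}\log\ell\le R\ell^{-2}/d$.

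Boxes ten or more places apart in a row are independent. By (a), a given row has $k$ expensive boxes with probability at most $(C\ell^3e^{-c\ell^\beta})^k\le e^{-\sqrt R}$. There are at most $CR^d$ rows, and (b) follows.
\end{proof}

\subsection{From pivotal boxes to pivotal walks}

In this subsection $A=\{B(\rho)\lr\partial B(n)\}$, where $1\le\rho\le n/2$. No constant depends on $\rho$ or $n$.

\begin{lemma}\label{l:bridge}
In an elliptic $\ell$-model, for every box $\Lambda$,
\[
\bP_\J[A^\Lambda\setminus A]\le2\ell^3|\Lambda|\,e^{W(\Lambda)}\sum_{e\in\Lambda}\bP_\J[e\text{ is pivotal}].
\]
\end{lemma}

\begin{proof}
Work in a finite box containing $\Lambda$ and $B(n)$. Let $K_1$ be the set of cells that can be reached from $B(\rho)$ by a path whose cells, except possibly the last, are open. Define $K_2$ in the same way from $\partial B(n)$. Reveal $K_1\cup K_2$ and the states of its cells. This determines whether $A$ occurs, and leaves the law of the other cells unchanged.

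On $A^\Lambda\setminus A$, both sets meet $\Lambda$. Any path in $\Lambda$ from $K_1$ to $K_2$ contains one whose interior cells avoid $K_1\cup K_2$. So, whenever both sets meet $\Lambda$, such a path with open interior exists with conditional probability at least $e^{-W(\Lambda)}$. Opening its two ends makes $A$ occur. Thus
\[
e^{-W(\Lambda)}\,\bP_\J[A^\Lambda\setminus A]\le\sum_{e,f\in\Lambda}\bP_\J[A^{\{e,f\}}\setminus A].
\]
On $A^{\{e,f\}}\setminus A$, either $e$ is pivotal, or $f$ is pivotal once $e$ is opened. Each term is therefore at most $\bP_\J[e\text{ is pivotal}]+\ell^3\bP_\J[f\text{ is pivotal}]$.
\end{proof}

\begin{lemma}\label{l:Q}
Assume $(\mathrm C_{u_0})$ and $(\mathrm D_{u_1})$, where $u_0\prec u_1$. Let $I$ be a compact interval strictly between $u_0$ and $u_1$. If $\ell$ is large and $R_{2\ell}\le n/10$, then every elliptic $\ell$-model with level in $I$ satisfies
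\[
Q(2\ell)\le e^{\ell^\kappa}\D.
\]
\end{lemma}

\begin{proof}
Let $R=R_{2\ell}$ and $\bar q(r)=\sum_zP[A^{B(z,r)}\setminus A]$.

\emph{Step 1: closing.} Fix $z$. Let $B=B(z,2\ell)$, $\Lambda=B(z,R+3\ell)$ and $H=\{B\nlr\partial B(z,R)\}$. By $(\mathrm D_{u_1})$ and Corollary~\ref{cor:comp}, $P[H]\ge R^{-2d}/2$. A path realizing $A$ has diameter greater than $2R$, so on $H$ it avoids $B$. Hence $H\setminus A_B\subset A^c$.

Condition on the walks that avoid $B(z,R)$ and on the $U_e$ with $e\notin B(z,R)$. This determines $A^\Lambda$ and is independent of $H$. The conditional FKG inequality for the decreasing events $H$ and $(A_B)^c$ gives
\[
P[A^\Lambda\setminus A]\ge P[H]\,P[A^\Lambda\setminus A_B]\ge P[H]\,P[A^B\setminus A_B].
\]
Since $F(J\cup B)-F(J\setminus B)\le\bP_J[A^B\setminus A_B]$, summing over $z$ yields
\begin{equation}\label{eq:close}
Q(2\ell)\le2R^{2d}\,\bar q(R+3\ell).
\end{equation}

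\emph{Step 2: a recursion.} For $r\ge R$, let $K(r)=\ell^{\kappa/2}$ if $r\le2R$, and $K(r)=r\ell^{-2}$ otherwise. Now let $\Lambda=B(z,r)$, $\Lambda'=B(z,r+3\ell)$ and $\mathcal B=\{W(\Lambda)>K(r)\}$. Lemma~\ref{l:cost} with $\gamma=\kappa/2$, for which $\beta=2\alpha$, gives $P[\mathcal B]\le1/2$. Outside $\mathcal B$ we will use Lemma~\ref{l:bridge}.

To handle $\mathcal B$, let $\J'$ be obtained from $\J$ by resampling the process of walks that meet $\Lambda$. Then $\J'$ is independent of $\mathcal B$. These walks lie in $\Lambda'$, so $\bP_{\J'}[A^{\Lambda'}]=\bP_\J[A^{\Lambda'}]$. Therefore
\[
E\big[\bP_\J[A^\Lambda\setminus A];\mathcal B\big]\le E\big[\bP_\J[A^{\Lambda'}]-\bP_\J[A];\mathcal B\big]\le\tfrac12P[A^{\Lambda'}\setminus A]+E|F(\J')-F(\J)|.
\]
Go from $\J$ to $\J'$ by deleting each old walk and inserting each new walk at an independent uniform time in $[0,1]$. At each time the soup has its original law. The Mecke formula, applied to the deletions and to the insertions, gives
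\[
E|F(\J')-F(\J)|\le2\int_{[w]\cap\Lambda\ne\emptyset}E[D_wF(\J)]\,\nu(dw).
\]
The sum of the right side over $z$ is at most $Cr^d\D$. Together with Lemmas~\ref{l:bridge} and~\ref{l:q}, this shows that
\begin{equation}\label{eq:rec}
\bar q(r)\le C\ell^4r^{2d}e^{K(r)}\D+\tfrac12\,\bar q(r+3\ell).
\end{equation}

\emph{Step 3: iteration.} Apply \eqref{eq:rec} with $r_j=R+3\ell j$, $j\ge1$. We have $r_j\le(1+j)R$ and $K(r_j)\le\ell^{\kappa/2}+6j/\ell$. Also $2^{-j}\bar q(r_j)\to0$, because $\bar q(r)\le C(n+r)^d$. Hence $\bar q(r_1)\le C\ell^4R^{2d}\exp(\ell^{\kappa/2})\D$. As $\log R\le C\ell^\alpha$, the lemma follows from \eqref{eq:close}.
\end{proof}

\section{Disconnection is unlikely}\label{sec:disc}

In this section we prove that the hypotheses of Lemma~\ref{l:Q} cannot hold together.

\begin{proposition}\label{p:disc}
If $(\mathrm C_{u_0})$ holds and $u_1\succ u_0$, then $(\mathrm D_{u_1})$ fails.
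\end{proposition}

\subsection{Models with finite range}

The following lemma adapts the arguments of \cite{DRT} and \cite{GM}. A similar step appears in \cite{DGRS}.

\begin{lemma}\label{l:finite}
Let $P$ be an elliptic $L$-model with soup $\J^{v,L}$, and let $P^\zeta$ be its sprinkling with density $\zeta$. Suppose that $P[B(1)\lr\partial B(n)]\ge cn^{-d}$ for all $n$. Then for every $\zeta\in(0,1/2)$ there are $c',C'>0$ such that $P^\zeta[B(r)\nlr\infty]\le C'e^{-c'r}$ for all $r$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $P$ and $\zeta$. The configurations on sets at distance greater than $L$ are independent.

\emph{Step 1: percolation.} Let $\theta_n(\zeta)=P^\zeta[B(1)\lr\partial B(n)]$ and $\theta_0=1$. Let $Y_z$ consist of the walks started at $z$, together with the uniform and sprinkling variables of the cells in $z+[0,1)^d$. For $1\le k\le n$, the event $\{B(1)\lr\partial B(n)\}$ is determined by exploring the clusters of $\partial B(k)$ in $B(n)$. This queries $Y_z$ only if $B(z,L+2)$ meets or is connected to $\partial B(k)$. Averaged over $k$, the probability of this is at most $Cn^{-1}\sum_{j<n}\theta_j$.

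Resampling $Y_z$ affects only $B(z,L+1)$. By ellipticity, it changes the event with probability at most $C\sum_{e\in B(z,L+1)}P^\zeta[e\text{ is pivotal}]$. Also $1-\theta_n\ge c$ for $n\geq1$. These bounds are uniform in $\zeta\le1/2$. By \eqref{eq:osss} and Russo's formula, $\theta_n'\ge cn\theta_n/\sum_{j<n}\theta_j$. Our assumption excludes exponential decay, so $P^\zeta$ percolates for every $\zeta>0$.

\emph{Step 2: one move.} Let $\omega$ be the set of open cells under $P^{\zeta/2}$. The boundary $\partial B(N)$ is covered by $d2^d$ symmetric \emph{faces}
\[
\{x\in B(N):s_ix_i>N-1,\ s_jx_j\ge0\text{ for all }j\},\qquad1\le i\le d,\quad s\in\{\pm1\}^d.
\]
By FKG, for every $N>m$ and every face $T$,
\[
P^{\zeta/2}[B(m)\nlr T\text{ in }B(N)]\le\epsilon_m:=P^{\zeta/2}[B(m)\nlr\infty]^{1/(d2^d)}.
\]
By Step 1 and ergodicity, $\epsilon_m\to0$.

Choose $\delta>0$ so that $1-12d\delta$ exceeds the site percolation threshold of $\Z^2$. Let $C_2=8d(6d+5)^2$. A \emph{layer} is an independent Bernoulli set of cells with density $\zeta/(2C_2)$. Below we choose integers $k$, $m$, $m'$, in this order, and put $N=4d(m+m'+3)$.

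We grow a finite connected set $K$, starting from $K=B(m)$. A \emph{move} starts at a point $z$ with $B(z,m)\subset K$ and aims at a face $T$. It takes two new layers $\xi,\xi'$ and replaces $K$ by its connected component in
\[
K\cup\big((\omega\cup\xi\cup\xi')\cap B(z,2N)\big).
\]
The move \emph{succeeds} if the new set contains a box $B(z',m)$ with $z'$ within distance $m'+2$ of $z+T$. We claim that each move succeeds with conditional probability at least $1-3\delta$, given the previous sets.

Let $\bar K$ be the set of cells within distance $L+1$ of $K$. A given history leading to $K$ depends only on old layers and on $\omega$ within distance $1$ of $K$. So it is independent of $\omega\setminus\bar K$, $\xi$ and $\xi'$. Let $\mathcal N$ be the set of $x\in\bar K$ that are joined to $z+T$ by a path in $B(z,N)$ whose other cells lie in $\omega\setminus\bar K$. The law of $\mathcal N$ is unaffected by the history, so we can estimate it without conditioning. If all cells of $\mathcal N$ are closed, then $B(z,m)\nlr z+T$ in $B(z,N)$. By ellipticity, $|\mathcal N|\le k$ therefore has probability at most $C^k\epsilon_m$.

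Each cell of $\mathcal N$ can be joined to $K$ by a path of bounded length. If $|\mathcal N|>k$, at least $ck$ of these paths are disjoint. Choose $k$ so that one of them lies in $\xi$ with probability at least $1-\delta$. Then choose $m$ so that $C^k\epsilon_m\le\delta$. With probability at least $1-2\delta$, we obtain a path from $z+T$ to $B(z,m)$ in the new set without using $\xi'$. Its initial part, up to distance $m'$, meets at least $cm'/m$ disjoint boxes of radius $m$. Choose $m'$ so that one of them lies in $\xi'$ with probability at least $1-\delta$. This proves the claim.

\emph{Step 3: steering.} Consider the goals $g\in N\Z^2\times\{0\}^{d-2}$. A goal is reached by producing a point $z$ with $B(z,m)\subset K$ and $|z-g|\le2N$. The origin is reached at the start. To test a goal $g$ next to a reached one, begin at the point of the latter. While $|z-g|>2N$, make a move with an index $i$ such that $|z_i-g_i|>2N$, and with signs $s_j$ pointing from $z$ towards $g$. If the move succeeds, replace $z$ by $z'$. Otherwise the test fails.

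A successful move decreases $\sum_j\max(|z_j-g_j|,N)$ by at least $N-d(m'+3)\ge N/2$. This sum is at least $dN$, and initially at most $3dN$. So a test takes at most $4d$ moves, all within distance $(3d+2)N$ of $g$. It succeeds with conditional probability at least $1-12d\delta$.

Test the neighbors of reached goals one at a time, each at most once. By comparison with site percolation on $\Z^2$ \cite[Lemma~1]{GM}, infinitely many goals are reached with positive probability. Each cell is used by at most $C_2$ layers, so the union of $\omega$ and the layers is dominated by $P^\zeta$. Thus, with positive $P^\zeta$-probability, $B(m+1)$ is connected to infinity inside the slab $\{|x_j|\le(3d+2)N\text{ for }j\ge3\}$. There are at least $cr-C$ independent translates of this event in the third coordinate that imply $B(r)\lr\infty$. The lemma follows.
\end{proof}

\subsection{Proof of Proposition~\ref{p:disc}}

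Suppose that $(\mathrm D_{u_1})$ holds. Fix $v$ strictly between $u_0$ and $u_1$, and a large $L$. We claim that every elliptic $L$-model $P$ with soup $\J^{v,L}$ satisfies
\begin{equation}\label{eq:interp}
\PP_{u_0}[A]-n^{-10d}\le P[A]\le\PP_{u_1}[A]+n^{-10d},\qquad A=\{B(\rho)\lr\partial B(n)\},
\end{equation}
for all large $n$ and all $1\le\rho\le n/2$.

Fix a sign and let $\ell_0=L$, $\ell_{j+1}=\ell_j^\pm$. At scale $\ell=\ell_j$, perform (S1) and (S2), and then use (S3) to reach the standard parameters of scale $\ell_{j+1}$. The level always stays within $CL^{-\kappa}$ of $v$. During (S1) we have an elliptic $\ell$-model, and $\D\le C\Delta_{\ell^\pm}$ because $k\Delta_k$ is non-decreasing. As long as $R_{2\ell}\le n/10$, Lemma~\ref{l:Q} shows that the right side of \eqref{eq:der} is at least
\[
(\eta-Ce^{-\ell^\kappa})\Delta_{\ell^\pm}\ge0.
\]
So the probability of $A$ is non-decreasing along the procedure with sign $\sigma$, and non-increasing along the one with sign $-\sigma$.

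Stop at the first $j$ with $R_{2\ell_j}>n/10$ and apply Corollary~\ref{cor:comp}. Since $\ell_j^\kappa\ge c(\log n)^{\kappa/\alpha}$ and $\kappa>\alpha$, the error is at most $n^{-10d}$. This proves \eqref{eq:interp}.

Now let $P$ have the standard parameters. By \eqref{eq:arm} and the lower bound in \eqref{eq:interp}, Lemma~\ref{l:finite} applies. Take $\zeta=L^{-2}/2$, so that $P^\zeta$ is an elliptic $L$-model. The upper bound in \eqref{eq:interp} for $P^\zeta$ gives
\[
\PP_{u_1}[B(r)\nlr\partial B(R_r)]\le C'e^{-c'r}+R_r^{-10d}=o(R_r^{-2d}).
\]
This contradicts $(\mathrm D_{u_1})$. \qed

\section{Seed events}\label{sec:seed}

We use the idea of \cite{RS} of enforcing uniqueness by two monotone conditions on densities. Let $L_0\geq1$ be an integer, $m\le L_0/2$ and $\vartheta>0$. Put $\GG_0=L_0\Z^d$. For $x\in\GG_0$, let $S_x$ be the set of cells in $x+[0,L_0)^d$. Call a cell \emph{$m$-long} if it is connected to a cell at distance at least $m$ from it.

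\begin{definition}
Let $\mathcal E_x$ be the event that some connected set of open cells in $B(x,5L_0)$ contains at least $\frac34\vartheta|S_0|$ cells of each $S_y$ with $y\in\GG_0$, $|y-x|\le L_0$. Let $\mathcal F_x$ be the event that at most $\frac54\vartheta|S_0|$ cells of $S_x$ are $m$-long.
\end{definition}

The event $\mathcal E_x$ is increasing and $\mathcal F_x$ is decreasing. A connected set as in $\mathcal E_x$ has diameter at least $L_0$, so all its cells are $m$-long. Since $\frac34+\frac34>\frac54$,
\begin{equation}\label{eq:glue}
\text{if $|x-y|=L_0$ and $\mathcal E_x\cap\mathcal E_y\cap\mathcal F_x$ occurs, then the two connected sets intersect.}
\end{equation}

\begin{proposition}\label{p:seed}
Assume $(\mathrm C_{u_0})$, and let $u\succ u_0$ and $\epsilon>0$. There are arbitrarily large $L_0$ such that, for some $m$, $\vartheta$ and some level $\hat u$ with $u_0\prec\hat u\prec u$,
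\[
\PP_{u'}[\mathcal E_0^c]<\epsilon\quad\text{and}\quad\PP_{u'}[\mathcal F_0^c]<\epsilon\qquad\text{whenever }|u'-\hat u|\le L_0^{-\kappa/2}.
\]
\end{proposition}

\begin{proof}
Fix $u_1$ with $u_0\prec u_1\prec u$. By Proposition~\ref{p:disc}, there are arbitrarily large $r$ such that, with $R=R_r$,
\begin{equation}\label{eq:nodisc}
\PP_{u_1}[B(r)\nlr\partial B(R)]<R^{-2d}.
\end{equation}
All limits below are taken along such $r$.

\emph{Step 1: choice of the parameters.} Let $N=\lceil\log^2r\rceil$. For $0\le j\le N$, put
\[
v_j=u_1+j(u-u_1)/N,\qquad m_j=\tfrac12R^{1-j/(2N)},\qquad\vartheta_j=\PP_{v_j}[\text{a given cell is $m_j$-long}].
\]
The sequence $\vartheta_j$ is non-decreasing, and $\vartheta_0\ge cr^{-d}$ by \eqref{eq:nodisc}. So for some $j<N$ we have $\vartheta_{j+1}\le(Cr^d)^{1/N}\vartheta_j=(1+o(1))\vartheta_j$. Set
\[
\vartheta=\vartheta_j,\qquad m=m_{j+1},\qquad n=\lfloor m_j/10\rfloor,\qquad L_0=\lfloor n/2\rfloor.
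\]
Let $v'\prec\hat u\prec v''$ divide the interval from $v_j$ to $v_{j+1}$ into four equal parts. The length of these parts is much larger than $r^{-\kappa}$ and $L_0^{-\kappa/2}$.

Consider the $r$-model with standard parameters and soup $\J^{v',r}$ or $\J^{v'',r}$. Let $X\le Y$ be the proportions of $m_j$-long and of $m$-long cells in $S_0$. By Corollary~\ref{cor:comp}, both have mean $(1+o(1))\vartheta$. By the finite range of dependence, $\operatorname{Var}Y\le C(m/n)^d=o(\vartheta^2)$. Hence
\begin{equation}\label{eq:dens}
X/\vartheta\to1\quad\text{and}\quad Y/\vartheta\to1\qquad\text{in probability}.
\end{equation}
The assertion about $\mathcal F_0$ follows from \eqref{eq:dens} at level $v''$ and Corollary~\ref{cor:comp}.

\emph{Step 2: two likely events.} From now on use level $v'$, and let $\omega_0$ be the set of open cells. Let $\Lambda=B(2n)$. A \emph{boundary cluster} is a component of $\omega_0\cap\Lambda$ that meets $\partial B(2n)$. Call $z\in r\Z^d$ \emph{expensive} if $|z|\le2n$ and $W(B(z,2r))>r^{\alpha/2}$. The following events have probability tending to $1$.
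\begin{enumerate}
\item[(A1)] Every box $B(z,r)\subset\Lambda$ meets a boundary cluster.
\item[(A2)] No $*$-connected subset of $r\Z^d$ consists of $r$ expensive points.
\end{enumerate}
For (A1), use \eqref{eq:nodisc}, Corollary~\ref{cor:comp} and a union bound. For (A2), use Lemma~\ref{l:cost}(a) with $\gamma=\alpha/2$. Since the costs at points more than $5r$ apart are independent, (A2) fails with probability at most $CR^d(Ce^{-cr^\beta})^r$.

\emph{Step 3: merging.} We follow the halving scheme of \cite{BT}. Let $k=\lceil3d\log R\rceil$. For $0\le i<k$, obtain $\omega_{i+1}$ from $\omega_i$ by sprinkling with density $r^{-3}$. Let $V_i=B(2n-i\lfloor n/k\rfloor)$, so that $V_k\supset B(n)$. Let $\mathcal C_i$ be the family of components of $\omega_i\cap\Lambda$ that contain a boundary cluster meeting $V_i$. We claim that
\begin{equation}\label{eq:halve}
P\big[\text{(A1) and (A2) hold, and }|\mathcal C_{i+1}|>\max(1,|\mathcal C_i|/2)\big]\le CR^d\exp(-R^{1/4}).
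\end{equation}

Condition on the soup, on the boundary clusters and on $\mathcal C_i$, and assume (A1) and (A2). Each member of $\mathcal C_{i+1}$ contains a member of $\mathcal C_i$ that meets $V_{i+1}$. So we may assume that at least two members of $\mathcal C_i$ meet $V_{i+1}$. It suffices to show that each such member $K$ is joined in $\omega_{i+1}\cap\Lambda$ to another member of $\mathcal C_i$, except with probability $\exp(-R^{1/4})$.

Since $n\ge cR^{1/2}$, there are at least $R^{1/3}$ disjoint concentric shells of width $20r^2$ in $V_i\setminus(\partial V_i\cup V_{i+1})$. Each shell is crossed by $K$ and by another member $K'$. By (A2), the holes formed by expensive points in $r\Z^d$ have diameter less than $r^2$. Following the two crossings, we find points $z,z'\in r\Z^d$ outside the holes, within distance $3r^2$ of the middle of the shell, such that $B(z,r)$ meets $K$ and $B(z',r)$ meets $K'$. Join them by a nearest-neighbor path in $r\Z^d$ near the middle of the shell, and divert it around the holes. By (A1), the box of radius $r$ around each point of this path meets a member of $\mathcal C_i$. Consider the first point at which it meets a member other than $K$. The box of radius $2r$ around this point lies in the shell, has cost at most $r^{\alpha/2}$, and meets both $K$ and another member of $\mathcal C_i$.

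Let $Z$ be the set of cells in or adjacent to members of $\mathcal C_i$. Within the shells, the conditioning on clusters involves only cells of $Z$. On the other cells of the shells, $\omega_0$ still has law $\bP_\J$. Any path from $K$ to another member contains a subpath that starts in or next to $K$, ends in or next to another member, and has its interior outside $Z$. So, with probability at least $\exp(-r^{\alpha/2})$, the box found above contains such a path with interior in $\omega_0$. The next sprinkling opens both its ends with probability at least $r^{-6}$. These trials are independent for different shells, and $R^{1/3}r^{-6}\exp(-r^{\alpha/2})\ge R^{1/4}$. This proves \eqref{eq:halve}.

As $|\mathcal C_0|\le2^k$, we conclude that $|\mathcal C_k|\le1$ with probability tending to $1$. In that case, all cells of $B(n)$ that are $m_j$-long in $\omega_0$ lie in one component of $\omega_k\cap\Lambda$. By \eqref{eq:dens}, $\omega_k$ satisfies $\mathcal E_0$ with probability tending to $1$. Since $kr^{-3}\le r^{-2}/2$, the law of $\omega_k$ is an $r$-model of level $v'$. The assertion about $\mathcal E_0$ now follows from Corollary~\ref{cor:comp}.
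\end{proof}

\section{Long paths of bad boxes are unlikely}\label{sec:ren}

The next lemma uses the cascading events of \cite{Sz12,RS}, with Theorem~\ref{thm:comp} as the decoupling inequality.

\begin{lemma}\label{l:ren}
There are $\epsilon_0>0$ and $C_0$, depending only on $d$ and $M$, with the following property. Let $L_0\ge C_0$. Let $G^1,G^2$ be events depending only on $B(5L_0)$, each increasing or decreasing, such that
\begin{equation}\label{eq:crit}
\PP_{u'}[G^i]<\epsilon_0\qquad\text{for }i=1,2\text{ and }|u'-u|\le L_0^{-\kappa/2}.
\end{equation}
Call $x\in\GG_0$ bad if the translate of $G^1\cup G^2$ by $x$ occurs. Then there are $c,C>0$ such that, for all $N$,
\begin{equation}\label{eq:bad}
\PP_u[\text{a $*$-path of bad vertices in $\GG_0$ joins $0$ to distance $N$}]\le Ce^{-N^c}.
\end{equation}
\end{lemma}

\begin{proof}
Let $l_0=2^{50}$, $L_k=l_0^kL_0$ and $\GG_k=L_k\Z^d$. Then $L_k^\kappa=2^kL_0^\kappa$. Let $G^i_{x,0}$ be the union of the translates of $G^i$ by the $y\in\GG_0$ with $|y-x|\le L_0$. For $k\ge1$ and $x\in\GG_k$, let $G^i_{x,k}$ be the union of the events $G^i_{x_1,k-1}\cap G^i_{x_2,k-1}$ over all $x_1,x_2\in\GG_{k-1}$ within distance $2L_k$ of $x$ with $|x_1-x_2|\ge L_k/5$. This is a monotone event depending only on $B(x,6L_k)$.

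Suppose that a $*$-path of bad vertices goes from distance at most $L_k$ to distance at least $2L_k$ from $x\in\GG_k$. We claim that $G^1_{x,k}\cup G^2_{x,k}$ occurs. This is clear for $k=0$. For $k\ge1$, look at the path at distances $\frac54L_k$, $\frac32L_k$ and $\frac74L_k$ from $x$. We find three points of $\GG_{k-1}$, at mutual distances at least $L_k/5$, around which it makes such a crossing at scale $L_{k-1}$. By induction, each of them satisfies one of the two events. Two of them satisfy the event with the same $i$, which proves the claim.

Let $C$ be the constant of Theorem~\ref{thm:comp}, and let $\delta_k=L_0^{-\kappa/2}-2C\sum_{j<k}L_j^{-\kappa}$. This is positive if $C_0$ is large. Let $p_k$ be the supremum of $\PP_{u'}[G^i_{0,k}]$ over $i$ and $|u'-u|\le\delta_k$. For $x_1,x_2$ as above,
\[
\bP_J[G^i_{x_1,k-1}\cap G^i_{x_2,k-1}]=\bP_J[G^i_{x_1,k-1}]\,\bP_J[G^i_{x_2,k-1}],
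\]
and this is monotone in $J$. By Theorem~\ref{thm:comp} we replace the interlacement by a soup of length $L_{k-1}$, under which the two factors are independent. We then return to the interlacement in each factor. This gives
\[
p_k\le(5l_0)^{2d}\Big(p_{k-1}^2+4(6L_k)^d\exp(-2^{k-1}L_0^\kappa)\Big).
\]
Take $\epsilon_0=3^{-d}(5l_0)^{-2d}/4$ and $C_0$ large. Induction gives $2(5l_0)^{2d}p_k\le2^{-2^k}$ for all $k$, and \eqref{eq:bad} follows.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:cont}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that
\begin{equation}\label{eq:key}
\text{if $(\mathrm C_{u_0})$ holds, then the conclusions of (i) hold at every level $u\succ u_0$.}
\end{equation}
By Proposition~\ref{p:seed}, Lemma~\ref{l:ren} applies to $G^1=\mathcal E_0^c$ and $G^2=\mathcal F_0^c$ at some level $\hat u\prec u$. By monotonicity it suffices to work at level $\hat u$. Call a vertex of $\GG_0$ good if it is not bad.

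By \eqref{eq:bad} and the Borel--Cantelli lemma, almost surely a large enough square in $L_0\Z^2\times\{0\}^{d-2}$ is not surrounded by any $*$-circuit of bad vertices. By planar duality, this plane contains an infinite nearest-neighbor path of good vertices. By \eqref{eq:glue}, there is an infinite open path in $\Z^2\times[-5L_0,5L_0]^{d-2}$. Translation invariance gives the statement on slabs.

For transience, consider the holes formed by the bad vertices. By \eqref{eq:bad}, they are well defined, and the diameter of the hole containing a given vertex has a stretched exponential tail. Let $\phi$ fix the vertices outside the holes, and send each vertex of a hole to a vertex of its rim. For an edge $f=\{x,y\}$ of $\GG_0$, join $\phi(x)$ to $\phi(y)$ by $f$ itself if $f$ meets no hole, and by a simple path in the rim otherwise. This path is good. It stays within a distance $\rho_f$ of $f$, where $\PP_{\hat u}[\rho_f\ge N]\le Ce^{-N^c}$.

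Take a unit flow $\psi$ of finite energy from $0$ to infinity in $\GG_0$, and route it along these paths. The resulting flow $\psi'$ satisfies
\[
E[\psi'(f')^2]^{1/2}\le\sum_f|\psi(f)|\,\PP_{\hat u}[\rho_f\ge\operatorname{dist}(f,f')]^{1/2}.
\]
By Young's convolution inequality, $\psi'$ has finite expected energy. Now assign to each good $x$ a cell of a connected set as in $\mathcal E_x$. By \eqref{eq:glue}, the cells assigned to good neighbors are joined by open paths within distance $6L_0$ of them. Routing $\psi'$ along these paths gives a flow of finite energy on an open cluster, which is therefore transient. This proves \eqref{eq:key}.

If $u\succ u_c$, choose $u_0$ strictly between them. There is percolation at level $u_0$, so $(\mathrm C_{u_0})$ holds. This proves (i).

If $u\prec u_c$, again choose $u_0$ strictly between them. By \eqref{eq:key}, $(\mathrm C_{u_0})$ fails. Hence \eqref{eq:crit} holds for some large $L_0$, with $G^1=\{B(L_0)\lr\partial B(2L_0)\}$ and $G^2=\emptyset$. The vertices of $\GG_0$ nearest to the cells of an open path of diameter at least $10L_0$ form a $*$-path of bad vertices. So (ii) follows from \eqref{eq:bad}.
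\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:p}]
The first inequality is clear. If $p>\lim_{u'\uparrow u}p_c(u')$, then $p>p_c(u')$ for some $u'<u$. Hence $u_c(p,0)\le u'<u$, and Theorem~\ref{thm:main}(i) gives $p\ge p_{\rm slab}(u)$. Finally, the monotone function $p_c(\cdot)$ has at most countably many discontinuities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
By monotonicity in $u'$, condition \eqref{eq:crit} amounts to finitely many strict inequalities for probabilities of local events. These probabilities are polynomials in $(a,b)$, while $\epsilon_0$ and $C_0$ do not depend on $(a,b)$. So \eqref{eq:crit} persists for all $(a',b')$ close to $(a,b)$.

Let $u\in(0,\infty)$. If $u\succ u_c(a,b)$, the proof of Theorem~\ref{thm:main} derives percolation at level $u$ from one instance of \eqref{eq:crit}. Hence $u\succeq u_c(a',b')$ for all nearby $(a',b')$. If $u\prec u_c(a,b)$, it derives absence of percolation from another instance, and hence $u\preceq u_c(a',b')$ for all nearby $(a',b')$. This proves continuity.
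\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AG} M.~Aizenman and G.~Grimmett. Strict monotonicity for critical points in percolation and ferromagnetic models. \emph{J. Stat. Phys.} 63 (1991).

\bibitem{BT} I.~Benjamini and V.~Tassion. Homogenization via sprinkling. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53 (2017).

\bibitem{CPZ} Z.~Cai, E.~B.~Procaccia and Y.~Zhang. Continuity and uniqueness of percolation critical parameters in finitary random interlacements. arXiv:2109.11756.

\bibitem{DERST} S.~Diskin, P.~Easo, R.~Ramanan Radhakrishnan, B.~Sudakov and V.~Tassion. Supercritical sharpness of percolation. arXiv:2603.03257.

\bibitem{DGRS} H.~Duminil-Copin, S.~Goswami, P.-F.~Rodriguez and F.~Severo. Equality of critical parameters for percolation of Gaussian free field level sets. \emph{Duke Math. J.} 172 (2023).

\bibitem{D1} H.~Duminil-Copin, S.~Goswami, P.-F.~Rodriguez, F.~Severo and A.~Teixeira. Phase transition for the vacant set of random walk and random interlacements. arXiv:2308.07919.

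\bibitem{D2} H.~Duminil-Copin, S.~Goswami, P.-F.~Rodriguez, F.~Severo and A.~Teixeira. A characterization of strong percolation via disconnection. arXiv:2308.07920.

\bibitem{D3} H.~Duminil-Copin, S.~Goswami, P.-F.~Rodriguez, F.~Severo and A.~Teixeira. Finite range interlacements and couplings. arXiv:2308.07303.

\bibitem{DRT} H.~Duminil-Copin, A.~Raoufi and V.~Tassion. Sharp phase transition for the random-cluster and Potts models via decision trees. \emph{Ann. of Math.} 189 (2019).

\bibitem{GRS} S.~Goswami, P.-F.~Rodriguez and Y.~Shulzhenko. Strong local uniqueness for the vacant set of random interlacements. arXiv:2503.14497.

\bibitem{Gou} J.-B.~Gou\'er\'e. On the proof of the Kozma--Nitzan conjecture. arXiv:2610.30063.

\bibitem{GM} G.~Grimmett and J.~Marstrand. The supercritical phase of percolation is well behaved. \emph{Proc. Roy. Soc. London Ser. A} 430 (1990).

\bibitem{GP} G.~Grimmett and M.~Piza. Decay of correlations in random-cluster models. \emph{Comm. Math. Phys.} 189 (1997).

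\bibitem{KN} G.~Kozma and S.~Nitzan. A reduction of the $\theta(p_c)=0$ problem to a conjectured inequality. arXiv:2401.12397.

\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{OSSS} R.~O'Donnell, M.~Saks, O.~Schramm and R.~Servedio. Every decision tree has an influential variable. \emph{Proc. 46th IEEE FOCS} (2005).

\bibitem{RS} B.~R\'ath and A.~Sapozhnikov. The effect of small quenched noise on connectivity properties of random interlacements. \emph{Electron. J. Probab.} 18 (2013). arXiv:1109.5086.

\bibitem{Sz10} A.-S.~Sznitman. Vacant set of random interlacements and percolation. \emph{Ann. of Math.} 171 (2010).

\bibitem{Sz12} A.-S.~Sznitman. Decoupling inequalities and interlacement percolation on $G\times\Z$. \emph{Invent. Math.} 187 (2012).

\bibitem{Tim} \'A.~Tim\'ar. Boundary-connectivity via graph theory. \emph{Proc. Amer. Math. Soc.} 141 (2013).

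\end{thebibliography}

\end{document}
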